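# Onset, Depth and Shape of the Central Rapidity Dip from Non-uniform Collective Flow in Relativistic Heavy Ion Collisions

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The central dip of hadron rapidity distributions is analysed exactly for thermal sources with transverse flow and non-uniform longitudinal flow. For the longitudinally non-uniform collective expansion model (NUCEM) we prove that the dip deepens strictly with $m/T$ and with the transverse velocity $\beta$, for all $m/T\ge0.8$. We also obtain the best possible temperature- and flow-independent bound on its depth. For an arbitrary double-humped source the dip is shown to set in at a single threshold. We give a necessary and sufficient condition for thermal motion never to create additional humps, and prove that it holds when $\beta^2/(1-\beta^2)\le2(1-T^2/m^2)$. At the parameters fitted to CERN-SPS data, the kaon dip is present even without transverse flow.

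PACS number(s): 25.75.-q

## I. Introduction

Rapidity distributions of identified hadrons are the main source of information on stopping and longitudinal flow in relativistic heavy ion collisions. They show the longitudinal structure of the source only after it has been smeared by thermal motion. The smearing depends on the hadron mass, the temperature and the transverse flow, and these dependences must be understood before a measured shape can be attributed to the source.

The most conspicuous shape is the central dip. Boost-invariant expansion [1] and a uniform row of fire-balls [2] do not produce it. It can be obtained from a rapidity-dependent chemical potential [3] or from a non-uniform distribution of fire-balls [4]. Feng, Liu and Liu [5] added transverse flow to the latter picture and fitted the resulting NUCEM to S-S and Pb-Pb data. From their curves they concluded that the depth of the dip is governed by the particle mass and an ellipticity parameter $e$, and that transverse flow is responsible for the dip of kaons.

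The non-uniform flow fits were later carried to RHIC energies and extrapolated to the LHC [6]. Ivanov [7] proposed the midrapidity curvature as a signal of deconfinement, and gave it in closed form for two point sources. Ivanov and Blaschke [8] studied its dependence on the $p_t$ acceptance in three-fluid dynamics. Du, Gao, Jeon and Gale [9] tested continuous thermal sources against (3+1)-dimensional hydrodynamics. Apart from the two-source formula, the behaviour of the dip is found numerically in these works, for selected parameters.

General statements are not automatic. Smearing a symmetric two-peaked distribution with a symmetric log-concave kernel can produce any number of peaks [10]. Also, the high-$p_t$ cut in Ref. [8] turns a dip into a peak, although faster particles suffer less thermal smearing.

In the present paper we replace the numerical observations of Ref. [5] by exact results, and extend several of them to arbitrary source profiles. Result A concerns the onset of the dip, Result B its depth, and Result C the number of humps and the dependence on the profile. The sign-change method is the classical one of total positivity [11]. The new ingredients are the inequalities for the relativistic kernel with transverse flow and for the NUCEM profile. We have not found these, or the criterion in Result C, in the literature.

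The results are derived in section II and applied to the published fits in section III. Section IV contains a summary and the limitations.

## II. Non-uniform collective expansion flow and the central dip

We use the Cooper-Frye formula [12] in the setting of Refs. [2,5]. Freeze-out takes place at constant proper time, with a Boltzmann distribution of temperature $T$ and flow velocity $u^\nu=\gamma(\cosh\eta,\ \beta\mathbf e_r,\ \sinh\eta)$, where $\gamma=(1-\beta^2)^{-1/2}$. Integration over the azimuth gives

$$N(y)\equiv\frac{dN}{dy}=\int d\eta\,\rho(\eta)F(y-\eta),\tag{1}$$

$$F(y)\propto\int dm_t\,m_t^2\,I_0\!\left(\frac{\gamma\beta p_t}{T}\right)f_\alpha(y),\qquad f_\alpha(y)=\cosh y\,\exp(-\alpha\cosh y),\qquad \alpha=\frac{\gamma m_t}{T}.\tag{2}$$

The even function $\rho\ge0$ contains the volume and the fugacity of the fire-balls at rapidity $\eta$. In the NUCEM it vanishes for $|\eta|>\eta_0$ (called $y_{\rm le0}$ in Ref. [5]), and for $|\eta|\le\eta_0$ it equals

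$$\rho_e(\eta)=\frac{\cosh\eta}{\sqrt{1+e^2\sinh^2\eta}},\qquad 0<e<1.\tag{3}$$

Unless stated otherwise, $\beta$ has a single value and $m_t$ runs over its full range. Constant factors in $F$ play no role and are dropped.

***The kernel in closed form.*** Put

$$z=\frac mT,\quad A=\gamma z\cosh y,\quad k=\gamma^2\beta^2z^2,\quad x=\sqrt{A^2-k}=z\sqrt{1+\gamma^2\sinh^2y},\quad \epsilon=\frac k{x^2},\quad\lambda=\frac{z^2}{x^2}.$$

We need the standard integral

$$\int_1^\infty dt\,I_0\big(\sqrt{k(t^2-1)}\big)\exp(-At)=\frac{\exp(-x)}{x}.$$

It is a Lorentz-invariant integral over the unit mass shell in 2+1 dimensions, and may be evaluated in the rest frame of the vector $(A,\sqrt k,0)$. With $t=m_t/m$, Eqn.(2) follows by applying $A\partial_A^2$:

$$F=\frac{A\exp(-x)}{x^3}\left[2+2x+x^2+\epsilon\,(3+3x+x^2)\right].\tag{4}$$

For $\beta=0$ this is the usual distribution of a static fire-ball [2].

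For $y>0$, $x$ increases with $y$. Derivatives along the rapidity axis are conveniently taken with $\Theta=x\,d/dx$ at fixed $k$ and $z$, for which

$$\Theta(x^l\epsilon^j)=(l-2j)\,x^l\epsilon^j,\qquad \Theta\lambda=-2\lambda,\qquad A\partial_A=(1+\epsilon)\Theta .$$

The slope of the kernel is then

$$g(y)\equiv-F'(y)=\gamma z\sinh y\;H,\qquad H=\frac{\exp(-x)}{x^3}\,P,\qquad P=P_0+\epsilon P_1+\epsilon^2P_2,\tag{5}$$

$$P_0=4+4x+2x^2+x^3,\quad P_1=18+18x+8x^2+2x^3,\quad P_2=15+15x+6x^2+x^3 .$$

In particular $g>0$ for $y>0$.

***Ordering of the kernels.*** We call $\tilde F$ *sharper* than $F$ if $\tilde g/g$ is strictly decreasing for $y>0$.

Consider first the mass. At fixed $y$ and $\beta$, $x$ is proportional to $z$ and $\epsilon$ is constant. Hence $-z\partial_z\ln H=3+R$, where

$$R=\frac{x^2\left[x^2-x+\epsilon(2+2x+2x^2)+\epsilon^2(3+3x+x^2)\right]}{P}>-1 .\tag{6}$$

Differentiation gives $P^2\,\Theta R=x^2\sum_n\epsilon^nw_n$, with

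$$\begin{aligned}
w_0&=-12x+8x^2+10x^3+4x^4+x^5,\\
w_1&=-90x+44x^2+64x^3+24x^4+4x^5,\\
w_2&=48-9x+198x^2+158x^3+48x^4+6x^5,\\
w_3&=120+240x+312x^2+164x^3+40x^4+4x^5,\\
w_4&=90+180x+150x^2+60x^3+12x^4+x^5 .
\end{aligned}\tag{7}$$

All five are positive for $x\ge0.8$. Indeed, $w_0/x$ and $w_1/x$ are increasing and are positive at $x=0.8$, and the other three cases are evident. Since $x\ge z$, $R$ increases with $y$ whenever $z\ge0.8$. Thus $\partial_z\ln g$ decreases with $y$, and raising $z$ sharpens the kernel. Some lower limit on $z$ is needed here, because $w_0<0$ for $x<0.69$.

Consider next the transverse flow. At fixed $y$ and $z$ we have $\gamma\partial_\gamma x=(1-\lambda)x$ and $\gamma\partial_\gamma\epsilon=2\lambda(1+\epsilon)$, so that

$$-\gamma\partial_\gamma\ln H=(1-\lambda)(3+R)-2\lambda L,\qquad L=\frac{(1+\epsilon)(P_1+2\epsilon P_2)}{P}.\tag{8}$$

For $z\ge0.8$ the first term is a product of non-negative increasing functions of $y$. We show that $\lambda L$ decreases. Treating $x$ and $\epsilon$ as independent,

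$$\Theta\ln(\lambda L)=x\partial_x\ln L-2\,(1+\epsilon\partial_\epsilon\ln L).$$

To find the sign of the first term, write

$$L-2=\frac{(10+12\epsilon)(1+x)+4(1+\epsilon)x^2}{(4+18\epsilon+15\epsilon^2)(1+x)+2(1+\epsilon)(1+3\epsilon)x^2+(1+\epsilon)^2x^3}.$$

This is a weighted mean of the three numbers

$$\frac{10+12\epsilon}{4+18\epsilon+15\epsilon^2}>\frac{2}{1+3\epsilon}>0 .$$

The weights are proportional to $1+x$, $x^2$ and $x^3$, and they move towards the smaller numbers as $x$ grows. Hence $\partial_xL<0$. For the second term,

$$1+\epsilon\partial_\epsilon\ln L\ \ge\ \frac{P_1+4\epsilon P_2}{P_1+2\epsilon P_2}-\frac{\epsilon(P_1+2\epsilon P_2)}{P}>0,$$

because $P>\epsilon(P_1+\epsilon P_2)$ and $(P_1+\epsilon P_2)(P_1+4\epsilon P_2)\ge(P_1+2\epsilon P_2)^2$. So Eqn.(8) increases with $y$, and raising $\beta$ sharpens the kernel.

At fixed $m_t$ the slope is $g_\alpha=\sinh y\,(\alpha\cosh y-1)\exp(-\alpha\cosh y)$. For $\alpha\ge1$ it is positive, and

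$$\partial_\alpha\ln g_\alpha=(\alpha-1/\cosh y)^{-1}-\cosh y$$

decreases with $y$. Raising $\alpha$ therefore sharpens $f_\alpha$.

Finally, suppose every component $\tilde g_i$ of one mixture is sharper than every component $g_j$ of another. Then

$$\frac{\sum_i\tilde g_i}{\sum_jg_j}=\sum_i\Big(\sum_j g_j/\tilde g_i\Big)^{-1}$$

is decreasing. It follows that a mixture is sharpened by adding components sharper than all those present, or by removing its least sharp components.

The kernel is thus sharpened by each of the following changes:

1. Raising $m/T$, for $m/T\ge0.8$.
2. Raising $\beta$, for $m/T\ge0.8$.
3. Raising either limit of an $m_t$ window, provided $\gamma m_t\ge T$ in the window.
4. Raising $\beta_s$ in a radial profile $\beta=\beta_s(r_\perp/R_{\rm f})^n$, for $m/T\ge0.8$.

The last item holds because this profile is a mixture with weight $\beta^{2/n-1}d\beta$ on $(0,\beta_s)$. For $m/T\ge0.8$, any radial profile gives a kernel that lies, in this ordering, between those of its slowest and fastest shells.

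***Onset of the dip.*** We shall repeatedly use one elementary fact [11]. Let the signed measure $d\sigma$ be non-negative below $\eta_*$, non-positive above it, and not concentrated at $\eta_*$. If $q>0$ is strictly decreasing, then $[q-q(\eta_*)]\,d\sigma\ge0$, and so

$$\int q\,d\sigma>q(\eta_*)\int d\sigma .\tag{9}$$

For strictly increasing $q$ the inequality is reversed.

We call an even, bounded, integrable profile $\rho$ *double-humped* if it is non-decreasing on $(0,\eta_*)$ and non-increasing beyond, for some $\eta_*>0$. Jumps are allowed, so the NUCEM profile is included. Integrating Eqn.(1) by parts gives

$$N'(y)=\int_0^\infty\left[F(y-\eta)-F(y+\eta)\right]d\rho(\eta),\qquad N''(0)=2\int_0^\infty g(\eta)\,d\rho(\eta).\tag{10}$$

If $d\rho$ is concentrated at $\eta_*$, the source is uniform and $N'<0$ for $y>0$, with $N''(0)<0$. Otherwise Eqn.(9) applies with $d\sigma=g\,d\rho$ and $q=\tilde g/g$, and we obtain:

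> **Result A.** For any double-humped source, if $N''(0)\ge0$ for one kernel, then $N''(0)>0$ for every sharper kernel. In particular, the values $m/T\ge0.8$ that give $N''(0)>0$ form a single half-line (possibly empty), whose starting point does not increase with $\beta$.

***Depth of the dip.*** We now take the NUCEM profile and define the depth as $D=\max_yN(y)/N(0)$. For $y\ge\eta_0$ Eqn.(1) gives $N'(y)<0$, so it suffices to consider $0<y<\eta_0$. Let $\Pi(r)=\int_0^r\rho$. From $F(y)=\int_{|y|}^\infty g\,dr$ we get

$$\frac{N(y)}{N(0)}=\frac{\int_0^\infty g\,\Pi\,Q\,dr}{\int_0^\infty g\,\Pi\,dr},\qquad Q(r)=\frac{\Pi(r+y)+\Pi(r-y)}{2\Pi(r)} .\tag{11}$$

The function $Q$ is continuous and independent of the kernel. It starts at $Q(0^+)=\rho_e(y)>1$, and $Q\le1$ for $r\ge\eta_0$. We shall prove that

$$Q'(r)<0\quad\text{whenever}\quad Q(r)\ge1,\ \ 0<r<\eta_0,\ \ r\neq\eta_0-y.\tag{12}$$

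*Case $r<\eta_0-y$.* The cutoff is not reached, and $Q(r)$ is the mean over $(0,r)$, with weight $\rho_e$, of

$$\kappa(r)=\frac{\rho_e(r+y)+\rho_e(r-y)}{2\rho_e(r)} .$$

Write $s=\sinh r$, $c=\cosh r$, $\omega=(1+e^2s^2)^{-1/2}$ and $\rho=c\,\omega$, and let subscripts $\pm$ denote the arguments $r\pm y$. We have

$$\rho'=(1-e^2)s\,\omega^3,\qquad(1-e^2)\omega^2=1-e^2\rho^2,\qquad c\,s_\pm=s\,c_\pm\pm\sinh y .$$

These identities give

$$2c\rho\,\kappa'=-e^2s\sum_\pm\rho_\pm(\rho_\pm^2-\rho^2)-(1-e^2)\sinh y\,(\omega_-^3-\omega_+^3).\tag{13}$$

The last bracket is positive, since $|r-y|<r+y$. Also

$$\frac{\rho_+^3+\rho_-^3}{\rho_++\rho_-}\ge\frac{(\rho_++\rho_-)^2}{4}=\kappa^2\rho^2,$$

so the sum in Eqn.(13) is non-negative when $\kappa\ge1$. Hence $\kappa'<0$ whenever $\kappa\ge1$. Thus $\kappa$ decreases for as long as it is at least 1, and once below 1 it stays there. If the mean $Q(r)$ is at least 1, it must therefore exceed $\kappa(r)$. Then $Q'=(\kappa-Q)\rho/\Pi<0$.

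*Case $\eta_0-y<r<\eta_0$.* Now $\Pi(r+y)=\Pi(\eta_0)$, and

$$2\Pi(r)\,Q'=\rho(r-y)-2Q\rho(r).$$

If $r\ge y$, then $\rho(r-y)\le\rho(r)$, and the right side is negative for $Q\ge1$. If $r<y$, then

$$2Q\,r\rho(r)\ \ge\ 2Q\,\Pi(r)=\int_{y-r}^{\eta_0}\rho\ >\ r\rho(y-r),$$

and it is again negative. This proves Eqn.(12).

Suppose now that $D_y=N(y)/N(0)\ge1$. By Eqn.(12), the measure $d\sigma=g\,\Pi\,(Q-D_y)\,dr$ changes sign once, from positive to negative. By Eqn.(11) its integral is zero. For a sharper kernel, Eqn.(9) with $q=\tilde g/g$ gives $\tilde N(y)/\tilde N(0)>D_y$.

Eqn.(12) also implies $Q(r)<\rho_e(y)$ for all $r>0$, which bounds the mean in Eqn.(11). As $z\to\infty$ the normalized kernel (4) tends to a delta function, and $N(y)/N(0)\to\rho_e(y)$. We have shown:

> **Result B.** In the NUCEM, the ratio $N(y)/N(0)$ at any $0<y<\eta_0$ where it is at least 1 increases strictly under each of the changes 1–4. So does the depth $D$, once $D>1$. For every kernel that decreases with $|y|$, and every $y>0$,
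> $$\frac{N(y)}{N(0)}<\frac{\cosh y}{\sqrt{1+e^2\sinh^2y}},\qquad D<\rho_e(\eta_0),\qquad \frac{N''(0)}{N(0)}\le1-e^2 .\tag{14}$$
> The bounds on $D$, and on $N(y)/N(0)$ for $y<\eta_0$, are approached as $m/T\to\infty$.

The curvature bound is the limit $y\to0$ of the first one. For $y\ge\eta_0$ the first bound holds because $N$ decreases there while $\rho_e$ increases.

***Number of humps and dependence on the profile.*** For $y,\eta>0$ define the positive kernels $K_\pm=F(y-\eta)\pm F(y+\eta)$. The kernel $K_+$ maps $\rho$ to $N$. By Eqn.(10), $K_-$ maps $d\rho$ to $N'$.

Since $F$ is monotonic for $y>0$, we can write $F''=\varphi(F)$, with $\varphi(0)=0$. Then

$$\frac{d(F'^2)}{dF}=2\varphi,\qquad \frac{d\varphi}{dF}=\frac{g''}{g}\equiv U .$$

Thus $\varphi$ is concave exactly when $U$ is non-decreasing in $y>0$.

Put $u=F(y-\eta)$ and $v=F(y+\eta)$, so that $u>v$, and let $\Delta_\pm=K_\pm^2\,\partial_y\partial_\eta\ln K_\pm$. In both cases $\partial_yK_\pm\,\partial_\eta K_\pm=-2\int_v^u\varphi\,dF$. Therefore

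$$\Delta_-=2\int_v^u\varphi\,dF-(u-v)\left[\varphi(u)+\varphi(v)\right],\qquad \Delta_+=\Delta_-+2uv\left[\frac{\varphi(v)}v-\frac{\varphi(u)}u\right].\tag{15}$$

For concave $\varphi$ the trapezoidal rule underestimates the integral, and $\varphi(F)/F$ is non-increasing. Hence $\Delta_\pm\ge0$, which means that $K_\pm(y_2,\eta)/K_\pm(y_1,\eta)$ is non-decreasing in $\eta$ for $y_2>y_1$. If $U$ increases strictly, so do these ratios. This has two consequences.

First, let $\rho$ be double-humped. Apply Eqn.(9) with $d\sigma=K_-(y_1,\eta)\,d\rho$ and $q$ equal to the ratio above. We find that $N'(y_1)\le0$ implies $N'(y_2)\le0$, with strict inequality if $U$ increases strictly. So $N$ has at most two humps.

Second, $N(y)/N(0)$ is the mean, with weight $\rho F$, of the non-decreasing function $K_+(y,\eta)/K_+(0,\eta)$. It cannot decrease when $\rho$ is multiplied by a non-decreasing function of $|\eta|$, or when sources are added beyond its support. Lowering $e$ is an operation of the first kind and raising $\eta_0$ one of the second.

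The condition on $U$ is also necessary. If $U'<0$ somewhere, $\varphi$ is strictly convex on an interval, and $\Delta_-<0$ at some point. There are then $y_1<y_2$, $\eta_1<\eta_2$ and $h>0$ such that $K_-(y,\eta_1)-hK_-(y,\eta_2)$ is negative at $y_1$ and positive at $y_2$. Take the double-humped profile with successive values $h$, $h+1$, $1$, $0$ and steps at $\eta_1,\eta_2,\eta_3$. For large $\eta_3$, Eqn.(10) gives $N'(y_1)<0<N'(y_2)$. The even function $N$ then has at least three maxima.

It remains to test the condition for the thermal kernel. From Eqn.(5),

$$U=1+\frac{(x^2-z^2)\,\partial_A^2H+3A\,\partial_AH}{H}=4+\frac{V-\lambda Y}{P},\tag{16}$$

where the polynomials $V=\sum_j\epsilon^jV_j$ and $Y=\sum_j\epsilon^jY_j$ are defined by

$$x^2\partial_A^2H=\frac{\exp(-x)}{x^3}\,Y,\qquad x^2\partial_A^2H+3A\partial_AH=\frac{\exp(-x)}{x^3}\,(V+3P).$$

One more derivative gives $P^2\,\Theta U=\sum_{n=0}^5\epsilon^n(a_n+\lambda b_n)$, with

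$$\sum_n\epsilon^na_n=P\,\Theta V-V\,\Theta P,\qquad\sum_n\epsilon^nb_n=P\,(2-\Theta)Y+Y\,\Theta P .\tag{17}$$

The coefficients are listed in Table I.

**Table I.** Coefficients of the polynomials in Eqns.(16), (17) and (19). The $d_n$ also contain positive terms in $x^{-2}$ and $x^{-1}$, which are not listed.

| | $1$ | $x$ | $x^2$ | $x^3$ | $x^4$ | $x^5$ | $x^6$ | $x^7$ | $x^8$ |
|---|---|---|---|---|---|---|---|---|---|
| $V_0$ | 0 | 0 | 0 | −1 | −1 | 1 | | | |
| $V_1$ | 240 | 240 | 120 | 40 | 10 | 3 | | | |
| $V_2$ | 840 | 840 | 396 | 116 | 23 | 3 | | | |
| $V_3$ | 630 | 630 | 285 | 75 | 12 | 1 | | | |
| $Y_0$ | 48 | 48 | 24 | 8 | 2 | 1 | | | |
| $Y_1$ | 600 | 600 | 288 | 88 | 19 | 3 | | | |
| $Y_2$ | 1470 | 1470 | 675 | 185 | 32 | 3 | | | |
| $Y_3$ | 945 | 945 | 420 | 105 | 15 | 1 | | | |
| $a_0$ | 0 | 0 | 0 | −12 | −24 | 6 | 12 | 5 | 2 |
| $a_1$ | −1920 | −3840 | −3840 | −3050 | −1540 | −352 | 16 | 30 | 8 |
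| $a_2$ | −13440 | −26880 | −26208 | −18641 | −8146 | −1866 | −100 | 54 | 12 |
| $a_3$ | −38160 | −76320 | −72480 | −45090 | −17244 | −3716 | −320 | 32 | 8 |
| $a_4$ | −45360 | −90720 | −84060 | −47160 | −16200 | −3288 | −336 | −3 | 2 |
| $a_5$ | −18900 | −37800 | −34020 | −17640 | −5580 | −1080 | −120 | −6 | 0 |
| $b_0$ | 384 | 768 | 768 | 592 | 272 | 68 | 8 | 0 | 0 |
| $b_1$ | 9600 | 19200 | 19008 | 13816 | 6368 | 1818 | 324 | 35 | 2 |
| $b_2$ | 55440 | 110880 | 107520 | 71610 | 30852 | 8476 | 1480 | 156 | 8 |
| $b_3$ | 136080 | 272160 | 258480 | 157545 | 62250 | 15954 | 2620 | 258 | 12 |
| $b_4$ | 146160 | 292320 | 272160 | 154560 | 56400 | 13428 | 2056 | 188 | 8 |
| $b_5$ | 56700 | 113400 | 103320 | 55440 | 18900 | 4200 | 600 | 51 | 2 |
| $d_0$ | 1536 | 1184 | 544 | 112 | −32 | 12 | 24 | 10 | 4 |
| $d_1$ | 34560 | 20720 | 5824 | −1872 | −2160 | −566 | 44 | 60 | 16 |
| $d_2$ | 197760 | 108660 | 28296 | −6514 | −6964 | −1602 | 140 | 143 | 26 |

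Assume that

$$\gamma^2\beta^2\le2\left(1-\frac{T^2}{m^2}\right),\tag{18}$$

which is the same as $\lambda\ge x^{-2}+\epsilon/2$. All $b_n$ are positive, so

$$2P^2\,\Theta U\ \ge\ \sum_{n=0}^6\epsilon^nd_n,\qquad d_n=2a_n+b_{n-1}+\frac{2b_n}{x^2},\tag{19}$$

with $b_{-1}=a_6=b_6=0$. For $n\ge3$ all coefficients of $d_n$ are positive.

For $n\le2$, negative coefficients $c_l$ occur only at the powers $l=3,4,5$. Table I shows that each of them satisfies $c_l^2<4c_{l-3}c_{l+3}$, the closest case being $2160^2<4\cdot20720\cdot60$. Hence $c_{l-3}x^{l-3}+c_lx^l+c_{l+3}x^{l+3}>0$, and no positive term is used twice. All $d_n$ are therefore positive, and $U$ increases strictly.

A restriction on $\beta$ cannot be avoided. Fix $z$ and choose $x>z$ so large that $a_5+\lambda b_5<0$, which is possible because its leading term is $-6x^7$. Letting $\beta\to1$ at this $x$ sends $\epsilon$ to infinity and makes $\Theta U$ negative. In summary:

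> **Result C.** Every double-humped source gives a spectrum with at most two humps if and only if $F'''/F'$ is non-decreasing for $y>0$. The kernel (4) has this property under condition (18), and for every $m/T$ it loses it when $\beta$ is close enough to 1. Under condition (18), $N(y)/N(0)$ does not decrease when an arbitrary profile is multiplied by a non-decreasing function of $|\eta|$. In the NUCEM, $N(y)/N(0)$ then increases strictly with $\eta_0$ and decreases strictly with $e$, at every $y>0$.

## III. Comparison with the fits to experiments

We make no new fit, and use the parameters obtained in Ref. [5] at $T=0.12$ GeV. At this temperature $m/T$ is 1.16, 4.11, 7.82 and 9.30 for $\pi$, $K$, $p$ and $\Lambda$. The orderings in mass and flow therefore apply to all of them. Condition (18) allows $\beta\le0.58$ for pions and $\beta\le0.80$ for kaons and heavier particles, which covers the fitted values. Table II gives the bounds (14) for these fits.

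**Table II.** Parameters of Ref. [5] and the resulting upper bounds, rounded upwards.

| | S-S: $K^+$, $\Lambda$ | S-S: $p-\bar p$ | Pb-Pb: $p-\bar p$ |
|---|---|---|---|
| $e$ | 0.7–0.9 | 0.3–0.45 | 0.56 |
| $\eta_0$ | 1.98 | 1.98 | 1.96 |
| $\beta$ | 0.3 | 0.3 | 0.5 |
| Bound on $D$ | 1.38–1.11 | 2.53–1.96 | 1.66 |
| Bound on $N''(0)/N(0)$ | 0.51–0.19 | 0.91–0.80 | 0.69 |

Read in the other direction, Eqn.(14) turns one measured ratio $D_y=N(y)/N(0)$ into a limit on the ellipticity:

$$e^2<\frac{\cosh^2y/D_y^2-1}{\sinh^2y}.\tag{20}$$

This limit does not involve $T$, $\eta_0$, the radial flow profile or the $m_t$ window, as long as $m\ge T$. A single point with $D_y\ge\cosh y$ would exclude the NUCEM for all such parameters.

Ref. [5] attributes the kaon dip to transverse flow. We can test this without knowing the $m_t$ window used there. For $m/T\ge4$, every window and every radial profile gives a mixture of kernels $f_\alpha$ with $\alpha\ge4$. By Result A it is enough to find a dip for $f_4$.

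On $1/2\le\eta\le1$ we have

$$\rho_e'\ge(1-e^2)\,\frac{\sinh\eta}{\cosh^3\eta}>0.319\,(1-e^2).$$

Moreover $\rho_e<1/e$, and $g_4$ decreases beyond $\eta=1.96$. For $\eta_0\ge1.96$, Eqn.(10) then gives

$$\begin{aligned}\tfrac12N''(0)&>0.319\,(1-e^2)\left[f_4(\tfrac12)-f_4(1)\right]-\frac{g_4(1.96)}{e}\\&>2.9\times10^{-3}\,(1-e^2)-\frac{2.5\times10^{-5}}{e}.\end{aligned}\tag{21}$$

The right side is positive for $0.01\le e\le0.99$. Kaons, protons and lambdas thus have a dip throughout the fitted ranges, even at $\beta=0$. Transverse flow deepens the kaon dip, by Result B, but does not cause it.

Ref. [5] also found the appearance of the dip insensitive to $\eta_0$. By Eqn.(10), $N''(0)$ is negative for small $\eta_0$ and positive for large $\eta_0$. By Result C, a dip persists when $\eta_0$ is raised. There is therefore a single threshold in $\eta_0$, and Eqn.(21) shows that the fits lie above it.

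Results A and C also apply when the non-uniformity comes from the chemical potential [3]. Suppose the proton profile is double-humped, $\mu_B(\eta)$ does not decrease with $|\eta|$, and deuterons freeze out thermally with the same $T$ and $\beta$, subject to condition (18). A positive midrapidity curvature for protons survives the change to the deuteron mass, by Result A. It then survives the extra factor $\exp(\mu_B/T)$ in the profile, by the limit $y\to0$ of Result C. Under these assumptions a proton dip forces a deuteron dip.

Finally, Ref. [8] reports a curvature that is positive for $0.4<p_t<1$ GeV/$c$ but negative for $1<p_t<2$ GeV/$c$. Result A excludes this for every double-humped source of the form (1) with common $T$ and $\beta$. Such a reversal is therefore a fit-independent signal that these assumptions fail, for example because the temperature or the transverse flow varies across the source.

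## IV. Summary and Conclusions

Thermal models describe a rapidity distribution as a superposition of fire-balls. A uniform superposition [2] has no central dip, while the non-uniform ones of Refs. [4–6] reproduce the observed dips through fits. In this paper the dependence of the dip on the parameters has been established analytically.

For a single transverse velocity, full $m_t$ coverage and condition (18), the NUCEM is now completely ordered. Its spectrum has either one peak or two. A dip, once present, deepens strictly with the mass, the transverse velocity and the rapidity limit. It becomes shallower with increasing temperature and ellipticity. Its depth stays below $\rho_e(\eta_0)$, and this bound cannot be improved.

The single threshold for the onset and the limit of two humps do not rely on the elliptic parametrization. They hold for every double-humped source, so the peak-to-dip transition, known in closed form for two point sources [7], is equally well defined for extended ones.

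The results assume Boltzmann statistics, no resonance decays, and a temperature and transverse flow that do not depend on rapidity. The monotonicity of the depth in mass and flow is proved for the NUCEM profile only; for general profiles we have ordered the onset. With a radial velocity profile, the bounds (14), the ordering in $\beta_s$ and the bracketing between the slowest and fastest shells remain valid, but we have not proved the ordering in mass or Result C. Condition (18) is sufficient and is not claimed to be optimal.
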